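\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathcal{M}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\ep}{\epsilon}
\newcommand{\Sdet}{\operatorname{Sdet}}
\newcommand{\dvol}{d\mathrm{vol}}
\newcommand{\bj}{\bar\jmath}

\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\LARGE Conformal Backgrounds and Central Charges\\[3mm]
of Sigma Models on Weighted Projective Superspaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm
\centerline{\bf abstract}
\medskip

We study $\mathcal N=2$ sigma models on the weighted projective superspaces
$\mathbb{WCP}^{m-1|n}$ with positive charges $(Q_I|q_A)$. The anomaly
cancellation condition $\sum_IQ_I=\sum_Aq_A$ is known to be necessary for
superconformal symmetry. We prove that it is also sufficient for solving the
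one-loop conformal invariance equations, and we give the K\"ahler potential and
the dilaton for every such set of charges. The solutions are compact steady
K\"ahler--Ricci solitons. Their central charge lies below the free field value
$3(m-n-1)$ by an amount fixed by a finite dimensional minimization problem. For
$n\le m$ a non-constant dilaton is unavoidable except on $\mathbb{CP}^{m-1|m}$.
For $n=m+1$ every anomaly free model also has a Ricci-flat metric.

\end{titlepage}

\section{Introduction}

Calabi--Yau supermanifolds appear as target spaces of twistor strings
\cite{Witten} and in mirror symmetry \cite{Sethi,Schwarz,AV}. The basic examples
are the weighted projective superspaces
$\mathbb{WCP}^{m-1|n}_{(Q_1,\dots,Q_m|q_1,\dots,q_n)}$, which are the vacuum
manifolds of $U(1)$ gauged linear sigma models with Grassmann even and odd chiral
superfields. Seki, Sugiyama and Tokunaga \cite{SST} showed that the Konishi
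anomaly of these models vanishes exactly when
\begin{equation}
\sum_IQ_I=\sum_Aq_A . \label{CY}
\end{equation}
Under this condition they obtained $\mathcal N=2$ currents with $c=3(m-n-1)$ from
free field operator products, and they expected a conformal theory in the infrared
(IR) limit. Conditions of the same type have recently been derived for supergroup
gauge theories \cite{ELT}.

An anomaly computation does not produce a background on which the sigma model is
conformal. For ordinary manifolds Yau's theorem supplies one at one loop. For
supermanifolds it does not \cite{Sethi}: Ro\v cek and Wadhwa proved that
$\mathbb{WCP}^{m-1|1}_{(1,\dots,1|m)}$ has no Ricci-flat K\"ahler metric
\cite{RW1}. The Ricci-flat equation with more odd coordinates was studied in
\cite{RW2,Zhou,ARS}, and Zhou conjectured that it is then always solvable
\cite{Zhou}. Ricci-flat metrics are known on $\mathbb{CP}^{m-1|m}$ and on other
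supertwistor spaces \cite{Sethi,LRU}, but the Fubini--Study construction has no
direct extension to unequal weights \cite{Noja}. As far as we know, it has
remained open whether a general anomaly free model has any conformal background.

In this paper we answer this question at one loop by including a dilaton. We take
$m\ge2$, $n\ge1$ and positive charges, and obtain three results.
\begin{itemize}
\item[(I)] A K\"ahler solution of the one-loop conformal invariance equations
exists if and only if (\ref{CY}) holds. We construct one for every size $r>0$. Its
central charge is $c=3(m-n-1)-3\alpha' a_*/r$, where $a_*>0$ depends only on the
charges.
\item[(II)] Assume (\ref{CY}). For $n<m$ there is no Ricci-flat K\"ahler metric.
For $n=m$ there is one if and only if all charges are equal. There is one for all
charges if $n=m+1$, and for all $n>m$ if the $Q_I$ are equal.
\item[(III)] Let all $Q_I=1$, so that the target space is smooth. Except on
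$\mathbb{CP}^{m-1|m}$, no one-loop conformal K\"ahler background with the flavor
symmetry $SU(m)\times U(1)^n$ has $c=3(m-n-1)$.
\end{itemize}

Several of our tools come from ordinary geometry. Non-compact K\"ahler backgrounds
with a dilaton are familiar from \cite{KKL,HK,Nitta}. Our ansatz is a super version
of the orthotoric metrics of Apostolov, Calderbank, Gauduchon and
T{\o}nnesen-Friedman \cite{ACGT}, written with Guillemin's Legendre transformation
\cite{Guillemin}. Such metrics have given shrinking solitons on weighted projective
planes \cite{LT} and non-compact steady solitons \cite{AC,Cifarelli}. Fixing a
vector field by minimization is an idea of \cite{TZ,MSY}, though the function we
minimize is different. The obstructions in (II) are the supervolume, computed for
$\mathbb{CP}^{m-1|n}$ by Voronov \cite{Voronov}, and an analogue of the invariants
of Futaki and Tian--Zhu \cite{Futaki,TZ}.

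In section~2, we describe the model and reduce conformal invariance to one equation
for the K\"ahler potential. In section~3, we solve this equation in terms of a
function of one variable. In section~4, we prove that this function exists for all
anomaly free charges, which gives (I). In section~5, we derive (II). In section~6,
we derive (III) and work out examples. Section~7 contains conclusions and open
problems.

\section{Model}

We denote the lowest components of the chiral superfields by
\[
(z_1,\dots,z_N)=(\phi^1,\dots,\phi^m,\xi^1,\dots,\xi^n),\qquad N=m+n .
\]
The index $I$ labels the even coordinates, $A$ the odd ones, and $i$ all of them.
We put $\ep_i=+1$ for even and $\ep_i=-1$ for odd coordinates, and $Q_{m+A}=q_A$.
The charges are positive integers, and (\ref{CY}) reads
$\Delta\equiv\sum_i\ep_iQ_i=0$. The target space $\CM$ is the quotient of
$\{\phi\ne0\}$ by $z_i\to\lambda^{Q_i}z_i$, and its superdimension is
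$\hat c=m-n-1$. In general it is an orbifold, and smoothness refers to the charts
$\phi^I=1$.

A real even function $K$ on $\{\phi\ne0\}$ with
\begin{equation}
K(\lambda^{Q}z)=K(z)+r\log|\lambda|^2 \label{homog}
\end{equation}
defines a tensor $g_{i\bj}=\partial_i\partial_{\bj}K$ on $\CM$. The size $r>0$
corresponds to the Fayet--Iliopoulos parameter. For a K\"ahler metric we require
that $g$ is invertible and that its bosonic block is positive at $\xi=0$. The Ricci
tensor is $R_{i\bj}=-\partial_i\partial_{\bj}\log\Sdet g$, and the volume element is
$\dvol=\Sdet g\,[dz\,d\bar z]$.

With a dilaton $\Phi$, the one-loop conformal invariance equations and the central
charge are \cite{CFMP,KKL}
\begin{gather}
R_{i\bj}+2\partial_i\partial_{\bj}\Phi=0,\qquad \nabla_i\nabla_j\Phi=0,
\label{beta}\\
c=3\hat c+6\alpha'\Bigl[(\nabla\Phi)^2-\tfrac12\nabla^2\Phi\Bigr], \label{cdef}
\end{gather}
where contractions are graded. By a conformal background we mean a K\"ahler metric
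and a global real function $\Phi$ which solve (\ref{beta}). In geometry this is
called a steady gradient K\"ahler--Ricci soliton. The second equation in
(\ref{beta}) says that the gradient of $\Phi$ is holomorphic.

At $\xi=0$, $|\Sdet g|$ is a Hermitian metric on the line bundle $\CO(\Delta)$ over
$\mathbb{WCP}^{m-1}$. By (\ref{beta}) its curvature is exact, so $\Delta=0$ is
necessary. We assume $\Delta=0$ from now on. The Jacobian from the chart $\phi^I=1$
to the chart $\phi^J=1$ is then $\pm Q_I/Q_J$. Hence the local expressions
$Q_I^2[dz\,d\bar z]$ define a global measure $d\nu$.

For constants $x_i$ we introduce the holomorphic vector field
$v=\sum_ix_iz_i\partial_i$. By (\ref{homog}), $v(K)$ is a global function on $\CM$,
and the $(1,0)$ part of its gradient is $v$. Therefore (\ref{beta}) is solved if
$v(K)$ is real and
\begin{equation}
e^{v(K)}\dvol=C\,d\nu,\qquad \Phi=-\tfrac12v(K), \label{MA}
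\end{equation}
with a constant $C$. The bracket in (\ref{cdef}) equals
$\frac14e^{2\Phi}\nabla^2e^{-2\Phi}$. This is one quarter of the divergence of
$v+\bar v$ with respect to $e^{-2\Phi}\dvol=C\,d\nu$, and the divergence of $v$ with
respect to $d\nu$ is $\sum_i\ep_ix_i$. Thus a solution of (\ref{MA}) has
\begin{equation}
c=3\hat c+3\alpha'\sum_i\ep_ix_i . \label{cx}
\end{equation}

\section{K\"ahler Potential}

We attach a real number $\alpha_i$ to each coordinate and write
$\beta_A=\alpha_{m+A}$. Let $\CI$ be the smallest closed interval containing the
bosonic points $\alpha_I$. In this section we suppose that we are given a real
number $a$ and an entire function $F(t)$, real on the real axis, such that
\begin{gather}
F(\alpha_i)=Q_i\quad(i=1,\dots,N),\qquad F>0\ \text{ on }\CI, \label{F1}\\
F'(t)-aF(t)+\sum_i\ep_i\frac{F(t)-F(\alpha_i)}{t-\alpha_i}=0 . \label{F2}
\end{gather}
The points $\alpha_i$ may coincide. We shall construct a solution of (\ref{MA})
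from these data. We first take $r=1$.

Let $\Gamma$ be the boundary of a neighborhood of
$\CI\cup\{\beta_1,\dots,\beta_n\}$ in $\mathbb C$, so small that
$\operatorname{Re}F>0$ on its closure. For commuting variables $p_1,\dots,p_N$ we
define
\begin{equation}
\begin{gathered}
G(t)=\sum_i\frac{p_i}{t-\alpha_i},\qquad
L(t)=\log\bigl[(t-\alpha_1)G(t)\bigr],\\
W_i(p)=\oint_\Gamma\frac{L(t)\,dt}{(t-\alpha_i)F(t)},\qquad
J(p)=\oint_\Gamma\frac{F'(t)}{F(t)}L(t)\,dt .
\end{gathered}
\end{equation}
Contour integrals include the factor $1/2\pi i$. Let $\CS$ be the simplex on which
$p_I\ge0$, $\sum_Ip_I=1$ and $p_{m+A}=0$. For $p\in\CS$ the imaginary parts of
$t-\alpha_1$ and $G(t)$ have opposite signs, and the product $(t-\alpha_1)G(t)$ is
positive for real $t\notin\CI$ and at $t=\infty$. So this product avoids
$(-\infty,0]$ outside $\CI$. By compactness, for all $p$ near $\CS$ the principal
branch of $L$ is holomorphic on and outside $\Gamma$. In particular $W_i$ and $J$
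are real analytic near $\CS$.

We define $K$ and $p_i$ as functions of $s_i=z_i\bar z_i$ by
\begin{equation}
s_i=p_i\exp\bigl[Q_i(K-W_i(p))\bigr],\qquad \sum_ip_i=1 . \label{K}
\end{equation}
For the moment we treat all $s_i$ as real variables. We may prove identities in the
region where all $p_i>0$, since they extend to a neighborhood of $\CS$ by
analyticity.

First we introduce the function
\[
u(p)=\sum_ip_i\Bigl(\frac{\log p_i}{Q_i}-W_i\Bigr).
\]
Since $\sum_ip_i\,\delta W_i=\oint_\Gamma\delta G\,dt/F=\sum_i\delta p_i/Q_i$, its
derivatives are $u_i=Q_i^{-1}\log p_i-W_i$, and $\sum_ip_i\,\delta u_i=0$. Equation
(\ref{K}) becomes
\begin{equation}
\log s_i=Q_i(K+u_i). \label{Leg}
\end{equation}
Suppose that the $\alpha_i$ are distinct. Then $G$ has $N-1$ simple real zeros
$\tau_k$, with $G'(\tau_k)<0$, and they all lie inside $\Gamma$. The Hessian of $u$
is
\begin{equation}
u''=\sum_i\frac{\delta p_i^2}{Q_ip_i}-\oint_\Gamma\frac{\delta G^2}{FG}\,dt
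=\sum_k\frac{\delta G(\tau_k)^2}{F(\tau_k)\,|G'(\tau_k)|}, \label{Hess}
\end{equation}
because the residues at the $\alpha_i$ cancel the first sum. If
$\sum_i\delta p_i=0$, then $\delta G^2/G=O(t^{-3})$ and its residues add up to zero:
\begin{equation}
\sum_i\frac{\delta p_i^2}{p_i}=\sum_k\frac{\delta G(\tau_k)^2}{|G'(\tau_k)|}.
\label{Hess0}
\end{equation}
Let $D$ be the determinant of $u''$ on the hyperplane $\sum_ip_i=1$, in the
coordinates $p_2,\dots,p_N$. The form (\ref{Hess0}) has determinant $1/\prod_ip_i$,
so $D\prod_ip_i=\prod_kF(\tau_k)^{-1}$. An integration by parts gives
$-J=\oint_\Gamma L'\log F\,dt=\sum_k\log F(\tau_k)-\sum_{i\ge2}\log Q_i$. Hence
\begin{equation}
D\,\prod_{i=1}^Np_i\,\prod_{i=2}^NQ_i=e^{J}. \label{D}
\end{equation}
Equations (\ref{Hess}) and (\ref{Hess0}) also hold on each open face of $\CS$, with
the vanishing $p_i$ omitted. There the zeros of $G$ lie in $\CI$, so that
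\begin{equation}
u''\ge\frac1{\max_\CI F}\sum_I\frac{\delta p_I^2}{p_I}. \label{convex}
\end{equation}
We have not used (\ref{F2}) so far. We can therefore move the $\alpha_i$ at fixed
$F$, with $Q_i=F(\alpha_i)$, and (\ref{D}) and (\ref{convex}) extend by continuity
to coincident points.

Next we show that (\ref{K}) defines $K$ globally. Take $s_{m+A}=0$ and $s_I\ge0$,
not all zero. A solution $p$ must lie in the open face of $\CS$ on which $p_I>0$
exactly when $s_I>0$. By (\ref{Leg}) it is a critical point of
$\sum_Ip_IQ_I^{-1}\log s_I-u$ on that face, with Lagrange multiplier $K$. This
function is strictly concave by (\ref{convex}). Its maximum on the closed face is
attained in the interior, because $-p\log p$ has infinite slope at $p=0$. So there
is exactly one solution. By (\ref{Leg}) and (\ref{D}) the Jacobian is
\[
\frac{\partial(s_1,\dots,s_N)}{\partial(K,p_2,\dots,p_N)}
=D\prod_iQ_is_i=Q_1e^J\prod_ie^{Q_i(K-W_i)},
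\]
which is nonzero also on the boundary of $\CS$. Thus $K$ and $p_i$ are analytic
functions of all $N$ variables $s_i$ near each such point. We substitute
$s_i=z_i\bar z_i$ and expand in the nilpotent quantities $\xi^A\bar\xi^A$. This gives
a smooth real function $K$ on $\{\phi\ne0\}$ which obeys (\ref{homog}) with $r=1$.

Now we compute the superdeterminant. From (\ref{Leg}) we get
$\delta K=\sum_ip_iQ_i^{-1}\delta\log s_i$, that is,
\begin{equation}
K_i\equiv\frac{\partial K}{\partial s_i}=\frac{p_i}{Q_is_i}
=\frac1{Q_i}e^{-Q_i(K-W_i)} . \label{Ki}
\end{equation}
In the chart $\phi^1=1$ the metric is
$g_{i\bj}=K_i\delta_{ij}+\bar z_iK_{ij}z_j$ with $i,j\ge2$. We use
$\Sdet(1+XY)=\Sdet(1+YX)$ to move $z_j$ to the left of $\bar z_i$. What remains is
an ordinary determinant,
\[
\Sdet g=\prod_{i\ge2}K_i^{\ep_i}\,
\det\Bigl(\delta_{ij}+\frac{s_jK_{ij}}{K_i}\Bigr)
=\prod_{i\ge2}K_i^{\ep_i}\,\det\frac{\partial\log p_i}{\partial\log s_j}.
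\]
In this chart $\log s_i=Q_i(u_i-u_1)$. The last determinant is therefore
$(D\prod_{i\ge2}Q_ip_i)^{-1}=p_1e^{-J}$, and $p_1=Q_1K_1$. Using (\ref{Ki}),
$\Delta=0$ and then (\ref{F2}), we find
\begin{align}
\log\Sdet g
&=\text{const}+\oint_\Gamma\frac LF
\Bigl(\sum_i\frac{\ep_iQ_i}{t-\alpha_i}-F'\Bigr)dt\nonumber\\
&=\text{const}+\oint_\Gamma L\Bigl(\sum_i\frac{\ep_i}{t-\alpha_i}-a\Bigr)dt
=\text{const}-a\sum_i\alpha_ip_i . \label{sdet}
\end{align}
In the last step we moved the contour to infinity, where
$L=(\sum_i\alpha_ip_i-\alpha_1)/t+O(t^{-2})$. In the other charts the same
computation applies and only the constant changes.

It remains to check positivity at $\xi=0$. The odd block of $g$ is diagonal, with
the positive entries (\ref{Ki}). Where all $\phi^I\ne0$, the even block is congruent
to the inverse of $u''$ on $\CS$, so it is positive. By continuity it is
semi-definite everywhere, and by (\ref{sdet}) it is nondegenerate. So $g$ is a
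K\"ahler metric on all of $\CM$.

Finally we restore the size by $K\to rK$, which multiplies $\Sdet g$ by a constant.
By (\ref{Ki}) and (\ref{sdet}), equation (\ref{MA}) holds with
\begin{equation}
x_i=\frac{a\,\alpha_iQ_i}{r},\qquad \Phi=-\frac a2\sum_i\alpha_ip_i . \label{xi}
\end{equation}
Thus every solution of (\ref{F1}) and (\ref{F2}) gives a conformal background, and
it is Ricci-flat if $a=0$.

\section{Conformal Backgrounds}

We now look for $a$, $\alpha_i$ and $F$ with prescribed charges. We put
\begin{equation}
w(t)=e^{at}\,\frac{\prod_A(\beta_A-t)}{\prod_I(t-\alpha_I)},\qquad
E(a)=\oint w(t)\,dt,\qquad
\tilde F(t)=\oint\frac{w(t')\,dt'}{t'-t}, \label{E}
\end{equation}
where the contours are large circles. The entire function $\tilde F$ is $w$ minus
its principal parts. The operator $\partial_t-a+\sum_i\ep_i/(t-\alpha_i)$
annihilates $w$, so it maps $\tilde F$ to a rational function which vanishes at
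infinity. The left hand side of (\ref{F2}) for $\tilde F$ is therefore entire and
vanishes at infinity. Hence $\tilde F$ solves (\ref{F2}) for all values of the
parameters. Differentiating (\ref{E}) we also find
\begin{equation}
\frac{\partial E}{\partial\alpha_i}=\ep_i\tilde F(\alpha_i). \label{grad}
\end{equation}
We have to choose the parameters so that a multiple of $\tilde F$ obeys (\ref{F1}).
We work in the region where every $\beta_A$ lies to the right of $\CI$.

Let us count the real zeros of $E(a)$ in this region. For any $m\ge2$ we claim:
\begin{itemize}
\item[($*$)] $E$ has exactly $m-1$ real zeros with multiplicity. It vanishes to
order $\max(m-1-n,0)$ at $a=0$, and the other zeros are positive and simple. The
largest zero increases when one more factor $\beta-t$ is included in $w$.
\end{itemize}
Indeed $E$ solves $\prod_I(\partial_a-\alpha_I)E=0$. By Rolle's theorem and
induction on $m$, a nonzero real solution of this equation has at most $m-1$ real
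zeros with multiplicity. For $n=0$ we have $E=a^{m-1}/(m-1)!+\cdots$, so ($*$)
holds. A new factor $\beta-t$ replaces $E$ by
\begin{equation}
(\beta-\partial_a)E=-e^{\beta a}\,\partial_a\bigl(e^{-\beta a}E\bigr),
\label{Rolle}
\end{equation}
which is again a nonzero solution. Each old zero loses one unit of multiplicity. A
new zero appears between any two consecutive distinct old zeros. Another one appears
to the right of the largest, because $e^{-\beta a}E\to0$ as $a\to+\infty$. This
accounts for $m-1$ zeros, so there are no others and the new ones are simple. This
proves ($*$).

Since $m\ge2$ and $n\ge1$, the largest zero $a_{\max}(\alpha)$ is positive. The
positive zeros are simple and their number is constant, so $a_{\max}$ is analytic in
the $\alpha_i$. It is invariant under a common translation of the $\alpha_i$, and it
is homogeneous of degree $-1$. We consider it on the open polytope
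\begin{equation}
\Pi=\Bigl\{\alpha_I<\beta_A\ \text{for all }I,A,\quad
\sum_IQ_I\alpha_I=0,\quad\sum_Aq_A\beta_A=1\Bigr\}.
\end{equation}
This polytope is bounded, since on it the positive terms
$Q_Iq_A(\beta_A-\alpha_I)$ add up to $\sum_IQ_I$.

The function $a_{\max}$ tends to $+\infty$ at the boundary of $\Pi$. To see this,
take a boundary point, where $\beta_A=\alpha_I$ for some $A$ and $I$. Let $E_A$ be
the function $E$ with only the factor $\beta_A-t$ kept in the numerator. By ($*$),
inside $\Pi$ it has one positive zero, and this zero is at most $a_{\max}$. At the
boundary point the factor cancels against $t-\alpha_I$, and $-E_A$ becomes the
function $E$ for $m-1$ bosonic points and no fermionic ones. So the continuous
function $E_A(a)/a^{m-2}$ has no real zero there. At nearby points it has no zero in
any given interval $[0,M]$, and thus $a_{\max}>M$.

It follows that the minimum
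\begin{equation}
a_*=\min_{\alpha\in\Pi}a_{\max}(\alpha)>0 \label{astar}
\end{equation}
is attained. We fix a minimizing point and set $a=a_*$. Translation invariance and
$\Delta=0$ relate the two Lagrange multipliers, so
$\partial a_{\max}/\partial\alpha_i=\lambda\ep_iQ_i$ with a single constant
$\lambda$. Euler's relation gives $\lambda=a_*$. Differentiating $E(a_{\max})=0$ and
using (\ref{grad}), we obtain $\tilde F(\alpha_i)=-a_*E'(a_*)Q_i$. Here
$E'(a_*)\ne0$ by ($*$). Therefore
\begin{equation}
F(t)=-\frac{\tilde F(t)}{a_*E'(a_*)} \label{Fsol}
\end{equation}
solves (\ref{F2}) and takes the values $F(\alpha_i)=Q_i$.

Next we show that $F$ has no zero in $\CI$. For fixed $t\in\CI$, let $\hat E(a)$
denote $\tilde F(t)$ as a function of $a$. This is the function $E$ for the $m+1$
bosonic points $\alpha_1,\dots,\alpha_m,t$, and it obeys $\hat E'-t\hat E=E$. If
$F(t)=0$, then $\hat E$ and $E$ both vanish at $a_*$, so $a_*$ is a multiple
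positive zero of $\hat E$. This contradicts ($*$). As $F(\alpha_1)=Q_1>0$, we
conclude that $F>0$ on $\CI$.

We have now proved (I). For all positive charges obeying (\ref{CY}) and all $r>0$,
equations (\ref{K}), (\ref{xi}) and (\ref{Fsol}) define a conformal background. By
(\ref{cx}) its central charge is
\begin{equation}
c=3(m-n-1)-\frac{3\alpha'a_*}{r}. \label{c}
\end{equation}

The background can be chosen to preserve the unitary flavor symmetry. For this we
minimize over the part of $\Pi$ where fields of equal charge and equal parity have
equal $\alpha_i$. By permutation symmetry the minimizing point is critical on $\Pi$,
which is all that we used, and (\ref{c}) holds with this minimum in place of $a_*$.
The potential (\ref{K}) then depends only on the sum of the $s_i$ in each group.

On an ordinary compact manifold such solutions are impossible. There one integrates
$\nabla^2e^{-2\Phi}=\text{const}\cdot e^{-2\Phi}$ and concludes that $\Phi$ is
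constant. On $\CM$ this argument gives nothing, since
$\int e^{-2\Phi}\dvol=C\int d\nu$ vanishes by Berezin integration.

\section{Ricci-flat Condition}

We next ask when the dilaton can be constant. We begin with $n\le m$ and an
arbitrary K\"ahler metric, with no symmetry assumed. By Appendix~B it comes from a
potential obeying (\ref{homog}), apart from an extra term for $m=n=2$ which does not
affect the argument. Also, global solutions of $\partial\bar\partial f=0$ are
constant. So the metric is Ricci-flat exactly when $\dvol=C\,d\nu$.

Only the component of top degree in $\xi$ and $\bar\xi$ contributes to an integral
with $d\nu$. The top component $K_{\rm top}$ of $K$ is a global function, so we may
integrate by parts. We obtain
\begin{equation}
\int d\nu=0,\qquad
\int v(K)\,d\nu=-\Bigl(\sum_i\ep_ix_i\Bigr)\int K_{\rm top}\,d\nu . \label{nu}
\end{equation}
We compare these with
\begin{equation}
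Z(x)=\int_\CM e^{v(K)}\dvol .
\end{equation}

At fixed $r$, $Z(x)$ does not depend on $K$. To see this, put
$\pi_i=\partial_iK$ in a chart. Then $v(K)$ is a fixed function of $z$ and $\pi$, and
$\Sdet g$ is the Jacobian of $\pi$ with respect to $\bar z$. For a variation
$\delta K$, the equation $g_{i\bj}Y^{\bj}=\partial_i\delta K$ defines a global vector
field $Y$ of type $(0,1)$. It annihilates $z_i$ and maps $\pi_i$ to $\delta\pi_i$. So
the variation of the integrand is its Lie derivative along $Y$, and $\delta Z=0$.
This holds also for complex $K$, as long as $g$ is invertible.

Invertibility depends only on the two diagonal blocks of $g$ at $\xi=0$. We choose
the reference potential
\[
K^{\rm ref}=K_0+\sum_A\mu_A,\qquad \mu_A=\xi^A\bar\xi^Ae^{-q_AK_0/r},
\]
where $K_0$ is a torus invariant K\"ahler potential of size $r$ on
$\mathbb{WCP}^{m-1}$. We join the odd block $h$ of the given metric to that of
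$K^{\rm ref}$ by the two segments $h\to ih^{\rm ref}\to h^{\rm ref}$. It stays
invertible even if $h$ is indefinite, because its anti-Hermitian part is definite
between the end points. All other terms of $K$ are interpolated linearly. Thus we
may compute $Z$ with $K^{\rm ref}$.

Let $\dvol_0$ be the volume element of $K_0$, let $V_0$ be its total volume, and put
$H=v(K_0)$. The block formula (\ref{block}) gives
\begin{equation}
Z(x)=\int\dvol_0\;e^{H}\,[\mu_1\cdots\mu_n]\,
\Bigl(1-\sum_A\frac{q_A\mu_A}{r}\Bigr)^{m-1}
\exp\sum_A\Bigl(x_A-\frac{q_AH}{r}\Bigr)\mu_A . \label{Z}
\end{equation}
Here $[\mu_1\cdots\mu_n]$ extracts the coefficient of this monomial, and $x_A$ stands
for $x_{m+A}$.

For $n<m$ we find
\begin{equation}
Z(0)=V_0\,\frac{(m-1)!}{(m-1-n)!}\prod_A\Bigl(-\frac{q_A}r\Bigr)\ne0 .
\end{equation}
A Ricci-flat metric would have $Z(0)=C\int d\nu=0$, so there is none.

For $n=m$ the volume vanishes and we go to first order in $x$. The moment maps
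$Q_Is_I(\partial K_0/\partial s_I)/r$ are uniformly distributed on the simplex
\cite{Guillemin}, so the average of $H$ is $(r/m)\sum_Ix_I/Q_I$. Then (\ref{Z}) gives
\begin{equation}
\int v(K)\,\dvol=-V_0\,\frac{(m-1)!\prod_Aq_A}{(-r)^{m-1}}\,
\sum_i\frac{\ep_ix_i}{Q_i}.
\end{equation}
For a Ricci-flat metric, (\ref{nu}) shows that this vanishes whenever
$\sum_i\ep_ix_i=0$. Hence all $Q_i$ are equal. Conversely, for equal charges we can
take $a=0$ and constant $F$, which gives the Fubini--Study metric. In particular the
conjecture of \cite{Zhou} does not hold in this family.

For $n=m+1$, equations (\ref{F1}) and (\ref{F2}) are solved by $a=0$, $F(t)=t$ and
$\alpha_i=Q_i$. So every anomaly free model has a Ricci-flat metric. Here
$Q_iW_i=L(0)$ is independent of $i$. After a constant rescaling of the coordinates,
(\ref{K}) reduces to
\begin{equation}
\sum_I|\phi^I|^2e^{-Q_IK/r}+\sum_A\xi^A\bar\xi^Ae^{-q_AK/r}=1 .
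\end{equation}
This is the super analogue of Bryant's Bochner--K\"ahler metric on a weighted
projective space \cite{Bryant}.

Finally let $k=n-m\ge1$ and let all $Q_I$ equal $Q$. We take $a=0$, $\alpha_I=0$ and
$\beta_A=-y_A$. Up to sign, $\tilde F$ is then $F=\sum_{j=0}^ke_j(y)t^{k-j}$, where
$e_j$ are the elementary symmetric polynomials. Condition (\ref{F1}) becomes
\begin{equation}
e_k(y)=Q,\qquad \frac{\partial e_{k+1}}{\partial y_A}=q_A . \label{ek}
\end{equation}
To solve it we maximize $e_{k+1}-q\cdot y$ on the set
$\{e_1,\dots,e_{k-1}>0,\ e_k=Q\}$. Put $\hat e_j=e_j/\binom nj$. On this set Newton's
inequalities $\hat e_{j-1}\hat e_{j+1}\le\hat e_j^2$ give
$\hat e_j\ge\hat e_k^{\,j/k}$ for $j\le k$ and
$\hat e_{k+1}\le\hat e_k^{(k+1)/k}$. So the set is closed and $e_{k+1}$ is bounded
above on it. It is a smooth hypersurface because
$\sum_A\partial e_k/\partial y_A=(m+1)e_{k-1}>0$.

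Suppose that $y\to\infty$ in this set with $y/|y|\to\eta$. Then $e_j(\eta)\ge0$ for
$j<k$, $e_k(\eta)=0$ and $e_{k+1}(\eta)\le0$. If $e_{k+1}(\eta)<0$, our function
tends to $-\infty$. If $e_{k+1}(\eta)=0$, the $(m-1)$-th derivative of
$\prod_A(t+\eta_A)$ has a multiple zero at $t=0$. Since this polynomial has only real
roots, Rolle's theorem forces $e_j(\eta)=0$ for all $j\ge k$. All its coefficients
are then nonnegative, so $\eta_A\ge0$ and $q\cdot\eta>0$. Again the function tends to
$-\infty$. Thus a maximum exists, and there
$\partial e_{k+1}/\partial y_A-q_A=\lambda\,\partial e_k/\partial y_A$. Summing over
$A$ gives $\lambda(m+1)e_{k-1}=mQ-\sum_Aq_A=0$. Hence $\lambda=0$ and (\ref{ek})
holds. This completes the proof of (II).

\section{Central Charge}

We now take all $Q_I=1$. Then (\ref{CY}) implies $n\le m$, with equality only for
$\mathbb{CP}^{m-1|m}$. We assume $n<m$ and consider any conformal background
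invariant under $SU(m)\times U(1)^n$.

The $(1,0)$ part of the gradient of $-2\Phi$ is an invariant holomorphic vector
field, so it has the form $v=\sum_Ax_A\xi^A\partial/\partial\xi^A$. We choose an
invariant potential by averaging. By Appendix~B, $-2\Phi=v(K)$ up to a constant, and
(\ref{MA}) holds. The $x_A$ are real because $\Phi$ is real. Suppose that
$c=3\hat c$, that is, $\sum_Ax_A=0$. Then (\ref{nu}) shows that $Z(ax)$ has a
multiple zero at $a=1$. On the other hand, (\ref{Z}) with $H=0$ gives
\begin{equation}
Z(ax)=V_0\prod_A\frac{q_A}{r}\cdot a^{n-m+1}
\prod_A\Bigl(\frac{rx_A}{q_A}-\partial_a\Bigr)a^{m-1}.
\end{equation}
Each factor with $x_A=0$ only lowers the power of $a^{m-1}$, and the result is
nonzero because $n<m$. To the other factors we apply the counting after
(\ref{Rolle}). For $x_A<0$ the only change is that the last new zero appears on the
left. So all nonzero real zeros of $Z(ax)$ are simple, which is a contradiction.
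This proves (III).

The difference from \cite{SST} has a natural interpretation, which we do not need
for the proofs. The currents of that paper assign R-charge zero to all chiral
superfields. Without a superpotential, anomaly cancellation allows any left-moving
R-charges $\rho_i$, and the free field central charge is then
$3\hat c-6\sum_i\ep_i\rho_i$, as in \cite{SW}. This agrees with (\ref{cx}) for
$\rho_i=-\alpha'x_i/2$. So the background selects a mixing of the R-current with the
flavor currents, as happens for the two-dimensional black hole \cite{HK}. The free
field value is recovered as $r\to\infty$.

Let us check two families directly. We write $\mu_A=\xi^A\bar\xi^A/|\phi|^{2q_A}$. By
$SU(m)$ symmetry it suffices to compute at $\phi=(1,0,\dots,0)$, where the mixed
blocks of $g$ vanish.

\subsection{$n=1$ case}

Here $q_1=m$ and $K=r\log|\phi|^2+\mu_1$. We find
$\Sdet g\propto(1-m\mu_1/r)^{m-1}=e^{-m(m-1)\mu_1/r}$. Hence
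\begin{equation}
\Phi=-\frac{m(m-1)}{2r}\,\mu_1,\qquad c=3(m-2)-\frac{3m(m-1)\alpha'}{r}.
\end{equation}
This agrees with section~4, where $\alpha_I=0$, $\beta_1=1/m$ and
$E\propto a^{m-2}(a-m(m-1))$. These are the spaces of \cite{RW1} which have no
Ricci-flat metric. For $\hat c=3$ we get $c=9-60\alpha'/r$, and for $\hat c=2$ we get
$c=6-36\alpha'/r$.

\subsection{$n=2$ case}

We take $K=r\log|\phi|^2+\mu_1+\mu_2+\kappa\mu_1\mu_2$. Then
\begin{multline*}
\log\Sdet g=\text{const}
-\sum_A\Bigl(\frac{(m-1)q_A}{r}+\kappa\Bigr)(\mu_A+\kappa\mu_1\mu_2)\\
+\Bigl(\kappa^2-\frac{(m-1)q_1q_2}{r^2}\Bigr)\mu_1\mu_2 .
\end{multline*}
The sum has the form $v(K)$, so (\ref{MA}) holds when the last term vanishes. This
gives
\begin{equation}
\kappa=\pm\frac{\sqrt{(m-1)q_1q_2}}{r},\qquad
c=3(m-3)-\frac{3\alpha'}{r}\Bigl[m(m-1)\pm2\sqrt{(m-1)q_1q_2}\Bigr].
\end{equation}
The upper sign is the symmetric solution of section~4. On $\mathbb{CP}^{1|2}$ the
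lower sign is the Fubini--Study metric. For the twistor space
$\mathbb{WCP}^{3|2}_{(1,1,1,1|1,3)}$ of \cite{Witten}, the two backgrounds have
$c=3-54\alpha'/r$ and $c=3-18\alpha'/r$. If we allowed $q_1q_2<0$, there would be no
real solution of this form.

\section{Conclusions}

We have shown that, for positive charges, the anomaly cancellation condition
$\sum_IQ_I=\sum_Aq_A$ is necessary and sufficient for $\mathbb{WCP}^{m-1|n}$ to carry
a one-loop conformal K\"ahler background. The potential is given by (\ref{K}), and
its parameters are fixed by minimizing the largest zero of the function $E(a)$. The
minimum value determines the central charge (\ref{c}).

The same condition does not imply that a Ricci-flat metric exists. There is none for
$\hat c\ge0$, which includes the cases $\hat c=1,2,3$ discussed in \cite{SST}. For
$\hat c=-1$ there is one only for equal charges, and for $\hat c=-2$ there is always
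one. On the smooth spaces with $\hat c\ge0$, every conformal background with the
flavor symmetry has a central charge different from $3\hat c$.

Our results concern the one-loop equations, which are the leading approximation for
$r\gg\alpha'$. We have not shown that the solutions extend to all loop orders, nor
determined which of them is reached by the renormalization group flow of the linear
model. The existence of Ricci-flat metrics for $n\ge m+2$ with unequal $Q_I$ also
remains open, although these spaces do carry the backgrounds of section~4.

\appendix
\section{Conventions}

Complex conjugation reverses the order of odd quantities, so $\xi\bar\xi$ is real.
Holomorphic derivatives act from the left and antiholomorphic ones from the right,
as in \cite{RW1,ARS}. The line element is $ds^2=2\,dz^ig_{i\bj}\,d\bar z^j$, and the
action is normalized with the factor $1/4\pi\alpha'$. The Berezin integral of
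$\prod_A\xi^A\bar\xi^A$ is $1$. For a supermatrix with bosonic block $g_{00}$ and
fermionic block $g_{11}$,
\begin{equation}
\Sdet g=\frac{\det(g_{00}-g_{01}g_{11}^{-1}g_{10})}{\det g_{11}} . \label{block}
\end{equation}
For $K=K_0+\sum_Ah_A\xi^A\bar\xi^A$ the denominator is $\prod_Ah_A$, and the matrix
in the numerator is
$\partial\bar\partial K_0+\sum_Ah_A\xi^A\bar\xi^A\,\partial\bar\partial\log h_A$.

\section{Global Potentials}

The coefficient of $\prod_{A\in B}\xi^A$ in a holomorphic function on $\CM$ is a
section of $\CO(-d)$ on $\mathbb{WCP}^{m-1}$, where $d=\sum_{A\in B}q_A$. We use the
following facts \cite{Dolgachev}. For $d>0$ one has $H^0(\CO(-d))=0$. One has
$H^1(\CO(-d))=0$ unless $m=2$ and $d\ge Q_1+Q_2$. For $m=2$ and $d=Q_1+Q_2$ this
group is spanned by the cocycle $1/\phi^1\phi^2$.

Let $f$ be a global function with $\partial\bar\partial f=0$, and let $f_{k,l}$ be its
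part of degree $(k,l)$ in $(\xi,\bar\xi)$. We contract the equation with
$\sum_A\xi^A\partial/\partial\xi^A$ and its conjugate. This shows that $f_{k,l}=0$
for $k,l>0$, and that $f_{k,0}$ is holomorphic for $k>0$. Hence $f_{k,0}=0$ for
$k>0$, and likewise $f_{0,k}=0$. The part $f_{0,0}$ is constant by the maximum
principle. So $f$ is constant.

Now take any K\"ahler metric on $\CM$, with $n\le m$ and $\Delta=0$. Its local
potentials differ by real parts of even holomorphic functions. The second cohomology
of $\mathbb{WCP}^{m-1}$ is one dimensional. So, by the $\partial\bar\partial$-lemma,
their parts at $\xi=0$ can be taken from one function obeying (\ref{homog}) with some
$r>0$. The obstruction to gluing the nilpotent parts lies in the groups
$H^1(\CO(-d))$ with $|B|$ even and positive. These vanish unless $m=n=2$.

For $m=n=2$ the potentials on the two charts can be chosen to differ by
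$\gamma\varpi+\bar\gamma\bar\varpi$, where $\varpi=\xi^1\xi^2/\phi^1\phi^2$ and
$\gamma$ is a constant. In section~5 we need only vector fields with
$\sum_i\ep_ix_i=0$. They annihilate $\varpi$, so $v(K)$ is still global. The
component $K_{\rm top}$ is also global, so (\ref{nu}) holds. By global variations we
can replace $K$ in $Z(x)$ by $K^{\rm ref}+\chi_I(\gamma\varpi+\bar\gamma\bar\varpi)$
on the chart $I$, where $\chi_I$ are cutoff functions with $\chi_1-\chi_2=1$. A
rescaling of the $\mu_A$ in $K^{\rm ref}$ is also a global variation. The change of
variables $\xi\to\lambda\xi$ therefore shows that $Z(x)$ is the same for $\gamma$ and
$\lambda^2\gamma$. Letting $\lambda\to0$ we recover (\ref{Z}).

\end{document}
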